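\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Cusps of the ground state energy and thermodynamic gaps\\
in $\nu=\frac{N}{2N\pm 1}$ FQHE states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Using the Fermi liquid theory of composite fermions we find how the ground state energy of Coulomb electrons behaves at all filling fractions between consecutive members of the principal sequence $\nu=\frac{N}{2N\pm1}$, $N\gg1$. We reduce the problem to a Hamiltonian for one partially filled level and prove upper and lower bounds on its energy which agree up to a power of $\ln N$. Quasiparticles of like charge attract and form large droplets. As a result the jump of the chemical potential at a principal fraction scales as $|\delta\nu|^{3/4}$, where $\delta\nu=\nu-\frac12$, instead of the value $1/\ln|\delta\nu|^{-1}$ implied by the gap of Halperin, Lee, and Read. The thermodynamic gap per quasiparticle scales as $|\delta\nu|^{7/4}$ and is parametrically smaller than the activation gap.
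\end{abstract}
\maketitle

Every incompressible state of the Fractional Quantum Hall Effect shows up as a cusp in the ground state energy per unit area $E(\nu)$. The strength of the cusp is the jump $\delta\mu$ of the chemical potential, which is accessible in compressibility measurements [1]. The hierarchy construction suggests that between any two cusps there are infinitely many weaker ones [2].

The natural place to study this function analytically is the neighborhood of $\nu=\frac12$. After two flux quanta are attached to each electron, the states $\nu_N=\frac{N}{2N\pm1}$ become states with $N$ filled Landau levels of composite fermions [3]. At large $N$ they can be treated as the Fermi liquid of Halperin, Lee, and Read [4] placed in a weak field.

For the potential $V(r)=e^2/r^\alpha$, Khveshchenko [5] estimated in RPA, to first order in $V$, that along this sequence $\delta E\sim|\delta\nu|^{\eta}$ with $\eta=1+\alpha/3$, and that the gaps scale as $|\delta\nu|^{(2+\alpha)/3}$. The gap was later analyzed in Refs.~[6,7]. In the Coulomb case the result of Stern and Halperin [7], argued there to be exact as $N\to\infty$, is
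\begin{equation}
\Delta\simeq\frac{\pi}{2}\,\frac{e^2p_F}{(2N+1)\ln(2N+1)} ,
\label{SH}
\end{equation}
where $p_F=\sqrt{4\pi\rho}$ and $\rho$ is the density.

These results describe $E(\nu)$ on a discrete set, together with the energy of one distant quasiparticle--quasihole pair. The cusps are then usually obtained from $\delta\mu=(2N\pm1)\Delta$, which gives a constant according to [5] and $\delta\mu\sim1/\ln N$ according to [4,7]. This step assumes that the added quasiparticles stay apart. However, the sum of such jumps over $N$ diverges, while the chemical potential remains bounded. The function $E(\nu)$ would have to be strongly concave between the cusps, which means that the quasiparticles attract.

Related effects are well known. A concave de Haas--van Alphen energy produces Condon domains in metals [8] and first order transitions for a Fermi surface coupled to a gauge field [9]. Stripes and bubbles occur in high electron Landau levels [10] and have been studied in the first few levels of composite fermions [11]. Quantum Hall liquids whose quasiparticles aggregate were named ``type I'' in [12], and small bound clusters were recently found numerically in low order Jain states [13]. To our knowledge, neither the strength of the cusps nor the energy between them has been determined at large $N$ with the attraction taken into account.

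In the present paper we obtain the scaling of both. Unless stated otherwise we consider the Coulomb interaction, with a neutralizing background and a fixed external field. We parametrize the filling fraction as
\begin{equation}
\nu=\frac{N+f}{2(N+f)\pm1},\qquad 0\le f\le1 ,
\end{equation}
and denote by $E_{\rm lin}(\nu)$ the chord joining $E(\nu_N)$ and $E(\nu_{N+1})$. We shall show that, up to powers of $\ln N$,
\begin{equation}
E(\nu)-E_{\rm lin}(\nu)\sim e^2p_F^3\,f(1-f)\,N^{-11/4},\qquad
\delta\mu\sim e^2p_F\,N^{-3/4}.
\label{main}
\end{equation}

The argument has two parts. The first is a reduction to one partially filled level. It is carried out within the Fermi liquid theory which underlies (\ref{SH}), and is not a mathematical theorem about the electron Hamiltonian. The second consists of rigorous bounds for the reduced Hamiltonian. The lower bound holds for arbitrarily correlated states, so no Hartree--Fock approximation or choice of pattern is involved.

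We start from the Chern--Simons form of the problem [4],
\begin{equation}
H=\frac1{2m}\int d^2r\,\Psi^\dagger(-i\nabla-{\bf A}_{\rm ext}+{\bf A}_{\rm CS})^2\Psi
+\frac12\int d^2r\,d^2r'\,\delta\rho({\bf r})V({\bf r}-{\bf r}')\delta\rho({\bf r}'),
\end{equation}
with $\nabla\times{\bf A}_{\rm CS}=4\pi\Psi^\dagger\Psi$. In the units $\hbar=e^2=p_F=1$ the magnitude of the mean net field, the cyclotron radius and the magnetic length of the fermions are
\begin{equation}
B=\frac1{2N},\qquad R=2N,\qquad \ell=\sqrt R .
\end{equation}
A density modulation changes the magnitude of the field by $b=\nabla\times{\bf a}=\mp4\pi\delta\rho$. Below, $c$ and $C$ stand for positive constants independent of $N$ and $f$.

A slowly varying state of the liquid is described by the displacement $u({\bf r},\theta)=\sum_{n,{\bf q}}u_{n,{\bf q}}e^{in\theta+i{\bf q}\cdot{\bf r}}$ of the Fermi surface in the space of kinetic momenta, with $\delta\rho=u_0/2\pi$. Its energy density is the Landau functional [7,14]
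\begin{equation}
E_L=\frac1{4\pi}\sum_{{\bf q}\ne0}\Big[\sum_n\frac{|u_{n,{\bf q}}|^2}{m_n}+\frac{|u_{0,{\bf q}}|^2}{q}\Big],
\qquad \frac1{m_n}=\frac{1+F_n}{m^\star}.
\label{Landau}
\end{equation}
Here $F_n$ are the Landau parameters and the last term is the Coulomb energy. The effective mass at the scale of the gap is $m^\star=B/\Delta\simeq\frac2\pi\ln N$.

Smooth deformations of the Fermi surface do not feel the divergence of $m^\star$ [7,15]. A gauge fluctuation with momentum $k$ and propagator $8\pi/k$ enters $m_n$ with the weight $1-\cos nk$. Consequently $m_n$ is finite at fixed $n$, grows as $\frac{1}{2\pi^2}\int_0^1 dk\,\frac{8\pi}{k}(1-\cos nk)\simeq\frac4\pi\ln|n|$, and saturates at $m^\star$ for $|n|\gtrsim\sqrt N$. In our bounds we shall only use
\begin{equation}
c\le m_n\le C\ln N .
\label{masses}
\end{equation}

We now include the Landau quantization. At a given guiding center ${\bf X}$ the levels near the Fermi energy form a ladder with spacing $\Delta$, that is, a chiral Fermi gas on the circle $\theta$ [16]. Let $f({\bf X})$ be the occupation of the first level above the $N$ filled ones. The displacement of the top of the ladder, measured in levels, is $R\tilde u(\theta)$, where $\tilde u=u+\hat{\bf n}\cdot{\bf a}$ and $\hat{\bf n}$ is the direction of motion. Denoting the average over the orbit by a bar, we have $R\,\overline{\tilde u}=f({\bf X})$.

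A perturbation $U_je^{ij\theta}+{\rm c.c.}$ connects levels which are $j$ steps apart. The differences of their occupations add up to $j$ for any $f({\bf X})$, and the energy denominator is $j\Delta$. The response is therefore $R\tilde u_j=-U_j/\Delta$, and it costs the kinetic energy $\Delta|R\tilde u_j|^2$. Occupying the top level costs $\Delta f({\bf X})/2$, counted from the middle of the gap. The kinetic energy per guiding center is thus
\begin{equation}
\frac\Delta2\Big\{R^2\,\overline{\tilde u^2}+f({\bf X})[1-f({\bf X})]\Big\}.
\label{ladder}
\end{equation}

There are $B/2\pi$ guiding centers per unit area. The paramagnetic and diamagnetic couplings to ${\bf a}$ complete $\tilde u^2$ to $(\tilde u-\hat{\bf n}\cdot{\bf a})^2=u^2$, so the first term of (\ref{ladder}) is the kinetic part of (\ref{Landau}). The uniform component of $u$ adds a smooth function of the density, which departs from its chord by $O(N^{-4})f(1-f)$. Dropping this amount we obtain
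\begin{equation}
E-E_{\rm lin}=E_L+\frac{B^2}{4\pi m^\star}\big\langle f({\bf X})[1-f({\bf X})]\big\rangle_{\bf X} .
\label{total}
\end{equation}

The two terms are coupled by the condition $R\,\overline{\tilde u}=f({\bf X})$. Put $x=qR$ and measure $\theta$ from the direction of ${\bf q}$. The orbit average of $e^{in\theta+i{\bf q}\cdot{\bf r}}$ is then $J_n(x)e^{i{\bf q}\cdot{\bf X}}$. The average of $\hat{\bf n}\cdot{\bf a}$ is $-\Phi/2\pi R$, where $\Phi_{\bf q}=2\pi RJ_1(x)b_{\bf q}/q$ is the additional flux through the orbit. Since $b=\mp2u_0$, the condition reads
\begin{equation}
\frac{f_{\bf q}}{R}=\sum_{n\ne0}J_n(x)u_{n,{\bf q}}+\Big[J_0(x)\pm\frac{2J_1(x)}{q}\Big]u_{0,{\bf q}} .
\label{constraint}
\end{equation}
By the Cauchy--Schwarz inequality, the minimum of (\ref{Landau}) under this constraint is $\frac{B^2}{4\pi}\sum_{{\bf q}\neq0}|f_{\bf q}|^2/M(q)$, where
\begin{equation}
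M(q)=\sum_{n\ne0}m_nJ_n^2(x)+\frac{[J_0(x)\pm2J_1(x)/q]^2}{1/q+1/m_0}.
\label{M}
\end{equation}

As $q\to0$ this gives $1/M=1/[(2N\pm1)^2q]$, which is exactly the Coulomb interaction of charges $e/(2N\pm1)$. For $R^{-1}\ll q\ll\ell^{-1}(\ln N)^{-1/2}$ the second term of (\ref{M}) is typically the larger one, because a modulation of $f({\bf X})$ can be absorbed cheaply by a modulation of the flux. This mechanism fails near the zeros of $J_1$, which are the magnetoroton wave vectors [14], and there $1/M$ has narrow peaks. At $q\sim1/\ell$, where the gradient expansion ends, the second term is smaller than the first by $1/\ln N$ and $M\simeq m^\star$.

To include quantum fluctuations of the guiding centers we introduce their normalized coherent states $|{\bf X}\rangle$, with $|\langle{\bf X}|{\bf Y}\rangle|=e^{-|{\bf X}-{\bf Y}|^2/4\ell^2}$, and the occupation operators $n({\bf X})=c^\dagger_{\bf X}c_{\bf X}$. The function $f({\bf X})$ is the part of $n({\bf X})$ with $q<1/\ell$. Because $n({\bf X})^2=n({\bf X})$, the spatial average in (\ref{total}) equals $\sum_{q>1/\ell}|n_{\bf q}|^2$. The two terms of (\ref{total}) then combine into a single two-body Hamiltonian, with the density
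\begin{equation}
{\cal H}=\frac{B^2}{4\pi}\sum_{{\bf q}\ne0}w(q)\,n_{\bf q}n_{-{\bf q}},\qquad
w(q)=\begin{cases}1/M(q),&q\le1/\ell,\\ 1/m^\star,&q>1/\ell.\end{cases}
\label{Heff}
\end{equation}
This is the composite fermion counterpart of the Hamiltonian of Aleiner and Glazman [17].

We work in the infinite plane with translation invariant states of filling $f$. Periodic states are included by averaging them over translations. Every such state has a positive structure factor $S$, defined as a measure by
\begin{equation}
\tfrac12\big\langle\{n({\bf X}),n({\bf Y})\}\big\rangle-f^2=\int\cos{\bf q}\cdot({\bf X}-{\bf Y})\,dS({\bf q}),
\qquad\int dS=f(1-f).
\label{S}
\end{equation}
The ground state energy of (\ref{Heff}) is
\begin{equation}
E-E_{\rm lin}=\frac{B^2}{4\pi}\,\varepsilon_N(f),\qquad\varepsilon_N(f)=\inf\int w\,dS .
\label{eps}
\end{equation}
Macroscopic phase separation is excluded because $w(0)=\infty$.

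As a check, consider dilute isolated quasiparticles. For them $dS=f\frac{\ell^2}{2\pi}e^{-q^2\ell^2/2}d^2q$, so $\int w\,dS\simeq f/m^\star$. This is an energy $\Delta/2$ per quasiparticle, and the same holds for quasiholes. Thus (\ref{Heff}) reproduces the gap (\ref{SH}).

We need two properties of $w$. From $\sum_nJ_n^2=1$, $J_1^2(x)\le\min(1/x,\,x^2/4)$ and (\ref{masses}) it follows that for all $q$
\begin{equation}
\frac1{w(q)}\le\tilde m+\min\Big(\frac{8}{Rq^2},\,2R^2q\Big),
\label{wlow}
\end{equation}
where $\tilde m=8+\max(m^\star,\sup_nm_n)\le C\ln N$.

In the opposite direction, for $x\le1$ we have $2J_1/q\ge0.88R$, and so $w\le C/(R^2q)$. For $x\ge1$ the first term of (\ref{M}) is at least $c(1-J_0^2)\ge0.4c$. The second is at least a constant times $2J_1^2/q-q$, where the $-q$ is negligible for $q\le1/\ell$. Also $J_1^2\ge c\,d^2/x$, where $d$ is the distance from $x$ to the nearest zero of $J_1$. Hence $w\le C/(1+Rd^2/x^2)$, and the integral of $w$ over one period in $x$ does not exceed $Cx/\sqrt R=Cq\ell$. For all $q$ we therefore have
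\begin{equation}
\bar w(q)\equiv\int_1^2w(tq)\,dt\le C\Big[\frac1{R^2q}+\min(1,q\ell)\Big].
\label{wup}
\end{equation}
The bounds that follow use only (\ref{wlow}), (\ref{wup}) and the boundedness of $w$ for $q>1/\ell$.

We begin with the lower bound. In classical models of microphase separation such bounds come from interpolating between the surface energy and the long-range energy [18]. Here there is no classical surface, since the operators $n({\bf X})$ do not commute. We use instead the quantity
\begin{equation}
\gamma(r)=\tfrac12\big\langle[n({\bf X})-n({\bf X}+{\bf r})]^2\big\rangle=\int[1-J_0(qr)]\,dS ,
\label{gamma}
\end{equation}
averaged over the directions of ${\bf r}$. We claim that in every state of fermions in a Landau level
\begin{equation}
\gamma(2^kr)\le8\cdot2^k\,\gamma(r),\qquad r\ge\ell,\quad k=0,1,2,\dots
\label{doubling}
\end{equation}
Positivity of $S$ alone would only give the factor $4^k$.

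To prove (\ref{doubling}), take three equally spaced points $1,2,3$ on a line, at spacing $r$. In a suitable gauge their overlaps are $\langle1|2\rangle=\langle2|3\rangle=s=e^{-r^2/4\ell^2}$ and $\langle1|3\rangle=s^4$. Let $Q_{ij}$ be the projector on the states with exactly one fermion in the plane spanned by $|i\rangle$ and $|j\rangle$. The nonzero eigenvalues of $|1\rangle\langle1|-|2\rangle\langle2|$ are $\pm\sqrt{1-s^2}$, and so
\begin{equation}
[n(1)-n(2)]^2=(1-s^2)\,Q_{12}.
\label{Q}
\end{equation}

All three projectors conserve the number of fermions in the space spanned by $|1\rangle,|2\rangle,|3\rangle$, and they vanish when this number is $0$ or $3$. When it is $1$, we have $Q_{12}=1-|e_3\rangle\langle e_3|$ and $Q_{23}=1-|e_1\rangle\langle e_1|$, where $e_3$ and $e_1$ are the unit normals to the two planes. When it is $2$, the same formulae hold for the hole. Inverting the Gram matrix gives $|\langle e_1|e_3\rangle|=(s^2-s^4)/(1-s^2)=s^2$. The lowest eigenvalue of $Q_{12}+Q_{23}$ in these two sectors is therefore $1-s^2$, and we obtain the operator inequality
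\begin{equation}
(1-s^2)\,Q_{13}\le Q_{12}+Q_{23}.
\label{triangle}
\end{equation}

Let $P(r)$ be the expectation of $Q_{12}$, averaged over directions. Then $P(2r)\le2P(r)/(1-s^2)$. We iterate this relation and use (\ref{Q}) at both ends. For $r\ge\ell$ the accumulated factor is at most
\[
(1-e^{-1/2})^{-1}\prod_{j\ge0}\big(1-e^{-4^j/2}\big)^{-1}<8 ,
\]
which proves (\ref{doubling}).

Now consider any state, put $\varepsilon=\int w\,dS$, and let $r_0=\sqrt{\tilde mR/8}\ge\ell$. By (\ref{wlow}), $w\ge\min(1,q^2r_0^2)/2\tilde m$. Since $1-J_0(y)\le2\min(1,y^2)$, this gives $\gamma(r_0)\le4\tilde m\varepsilon$.

Take $L=2^kr_0$ and divide the weight of $S$ at $q=1/L$. For the large wave numbers we use (\ref{doubling}) and the fact that $1-J_0(y)>\frac15$ when $y\ge1$. For the small ones we use (\ref{wlow}) again. The result is
\begin{equation}
\int_{q\ge1/L}dS\le5\gamma(L)\le160\,\frac{\tilde mL}{r_0}\,\varepsilon,\qquad
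\int_{q<1/L}dS\le\Big(\tilde m+\frac{2R^2}{L}\Big)\varepsilon .
\label{split}
\end{equation}
According to (\ref{S}) the left-hand sides add up to $f(1-f)$. Choosing $L$ within a factor of two of $R^{5/4}\tilde m^{-1/4}$, we find
\begin{equation}
\varepsilon\ge c\,f(1-f)\,R^{-3/4}\,\tilde m^{-1/4}.
\label{lower}
\end{equation}

For the upper bound we construct a lattice of droplets. Let $f\le\frac12$, and let $h({\bf X})$ be the indicator function of an array of squares of side $L\gg\ell$, placed on a square lattice of period $L/\sqrt f$. The case $f>\frac12$ follows on replacing $h$ by $1-h$. The Fourier coefficients of $h$ satisfy $|h_{\bf G}|\le f$, $\sum_{\bf G}|h_{\bf G}|^2=f$, and
\begin{equation}
\gamma_h({\bf r})\equiv\big\langle h({\bf X})[1-h({\bf X}+{\bf r})]\big\rangle_{\bf X}
=\sum_{\bf G}|h_{\bf G}|^2(1-\cos{\bf G}\cdot{\bf r})\le\frac{\sqrt2\,fr}{L}.
\label{perimeter}
\end{equation}
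The operator
\begin{equation}
\Gamma=\int\frac{d^2Z}{2\pi\ell^2}\,h({\bf Z})\,|{\bf Z}\rangle\langle{\bf Z}|
\end{equation}
lies between $0$ and $1$. It is therefore the one-particle density matrix of a Gaussian fermion state of filling $f$, in which
\begin{equation}
\langle n({\bf X})n({\bf Y})\rangle=\langle{\bf X}|\Gamma|{\bf X}\rangle\langle{\bf Y}|\Gamma|{\bf Y}\rangle
+\langle{\bf Y}|\Gamma|{\bf X}\rangle\langle{\bf X}|1-\Gamma|{\bf Y}\rangle .
\label{Wick}
\end{equation}

The second term of (\ref{Wick}) describes fluctuations at the walls. We replace the four overlaps in it by their moduli and carry out the Gaussian integrals. With
\[
I=\int d^2r\,\gamma_h({\bf r})\,e^{-r^2/4\ell^2}\le Cf\ell^3/L ,
\]
the corresponding part of $S$ has total weight at most $I/4\pi\ell^2$ and density at most $I/4\pi^2$. Its contribution to $\varepsilon$ is bounded by
\begin{equation}
\frac{Cf\ell}{L}\Big[\ell^2\int_{q<1/\ell}w\,d^2q+\sup_{q>1/\ell}w\Big]\le\frac{Cf\ell}{L},
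\label{fluct}
\end{equation}
because the integral of $w$ over this disk is at most four times that of $\bar w$.

The first term of (\ref{Wick}) gives Bragg peaks with weights $|h_{\bf G}|^2e^{-G^2\ell^2}$ at ${\bf G}\ne0$. Some of them may fall on the magnetoroton peaks of $w$. To control this we compress the pattern by a factor $t\in[1,2]$. For at least one $t$ the Bragg contribution is no larger than its average over $t$, and hence no larger than $\sum_{{\bf G}\ne0}|h_{\bf G}|^2\bar w(G)$.

Averaging (\ref{perimeter}) over directions at $r=1/k$ gives $T(k)\equiv\sum_{G\ge k}|h_{\bf G}|^2\le Cf\min(1,1/kL)$. The two sums required by (\ref{wup}) are then
\begin{align}
\sum_{{\bf G}\ne0}|h_{\bf G}|^2\min(1,G\ell)&=\ell\int_0^{1/\ell}T(k)\,dk\le\frac{Cf\ell}{L}\ln\frac L\ell ,\nonumber\\
\sum_{{\bf G}\ne0}\frac{|h_{\bf G}|^2}{G}&\le f^2\sum_{0<G<1/L}\frac1G+fL\le CfL .
\label{sums}
\end{align}
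In the second line we used that the reciprocal lattice has spacing $2\pi\sqrt f/L$. Altogether
\begin{equation}
\varepsilon_N(f)\le Cf\Big[\frac L{R^2}+\frac\ell L\ln\frac L\ell\Big].
\label{upper}
\end{equation}

We take $L=R^{5/4}\sqrt{\ln R}$ and combine (\ref{upper}) with (\ref{lower}). For all sufficiently large $N$ and all $0<f<1$,
\begin{equation}
c\,(\ln N)^{-1/4}\le\frac{N^{3/4}\,\varepsilon_N(f)}{f(1-f)}\le C\,(\ln N)^{1/2}.
\label{result}
\end{equation}
Together with (\ref{eps}), this is the precise form of the first relation in (\ref{main}).

The same inequalities fix the length scale of the ground state. Inserting the upper bound into (\ref{split}), we see that all but a fraction $O(1/\ln N)$ of the weight of $S$ lies at
\begin{equation}
N^{-5/4}(\ln N)^{-2}<q<N^{-5/4}(\ln N)^{2}.
\end{equation}
The system thus consists of domains of the states $\nu_N$ and $\nu_{N+1}$ of size $L\sim N^{5/4}$. Unlike the electron stripes and bubbles of [10], these domains are much larger than the cyclotron radius. A droplet of this size holds about $L^2/\ell^2\sim N^{3/2}$ quasiparticles, with a total charge of order $eN^{1/2}$.

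A daughter liquid of the hierarchy [2] at fixed $f$, with correlations on the scale $\ell$, keeps a finite fraction of its weight at $q\gtrsim1/\ell$. It has $\varepsilon\gtrsim1/\ln N$ and cannot be the ground state at large $N$. It also follows from (\ref{result}) that any exponent $\eta<11/4$ found on the principal sequence holds for every sequence converging to $\frac12$, a point left open in [5].

We now turn to the cusps and the gaps. The densities of neighboring principal states differ by $B^2/2\pi$, up to a relative correction $O(1/N)$. By (\ref{eps}), the slope $dE/d\rho$ on each side of $\nu_N$ differs from the slope of the corresponding chord by one half of the end-point slope of $\varepsilon$. Since (\ref{result}) is uniform in $f$, it bounds the one-sided difference quotients at $f=0$ and $f=1$.

The total jump $\delta\mu$ also contains the difference between the slopes of two consecutive chords. If $E(\nu_N)$ follows a regular law $|\delta\nu|^\eta$, this difference is $O(N^{-\eta})$, and the curvature of the same law changes $\varepsilon_N$ by $O(N^{-\eta})f(1-f)$. Both are negligible for $\eta>3/4$, which includes the smooth case $\eta=2$ and the value $4/3$ of [5]. Even without regularity the differences telescope, so their average over $N_0\le N<2N_0$ is $O(1/N_0)$. Restoring the units and using $|\delta\nu|\simeq1/4N$, we obtain
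\begin{equation}
\delta\mu\sim e^2p_F\,|\delta\nu|^{3/4},\qquad
\Delta_{\rm th}\equiv\frac{\delta\mu}{2N\pm1}\sim e^2p_F\,|\delta\nu|^{7/4},
\label{gap}
\end{equation}
with the logarithmic uncertainty shown in (\ref{result}).

The thermodynamic gap $\Delta_{\rm th}$ is the least energy per quasiparticle--quasihole pair when many of them are created. It is smaller than the activation gap (\ref{SH}) by a factor of order $N^{-3/4}$, up to logarithms. Equation (\ref{SH}) still gives the energy of a single pair, but it does not determine the cusps of $E(\nu)$.

At the accessible values $N\lesssim10$ the scales $\ell$, $R$ and $L$ are not well separated, so (\ref{gap}) should not be fitted to present data. The qualitative prediction is that $\delta\mu<(2N\pm1)\Delta$ even in a clean sample, and that the ratio falls as $N$ grows. The clusters found in [13] may be the small $N$ end of this trend.

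The bounds extend to $V(r)\propto r^{-\alpha}$ with $1<\alpha<2$. We replace $1/q$ by $q^{\alpha-2}$ in (\ref{Landau}) and in the denominator of (\ref{M}). For the masses we adopt the scaling that follows from the theory of [4,15], namely $m_n\sim[1+\min(|n|,\ell)]^{\alpha-1}$ and $m^\star\sim\ell^{\alpha-1}$.

The identities $\sum n^2J_n^2=x^2/2$ and $\sum n^4J_n^2=3x^4/8+x^2/2$ show that, for $x\ge1$, a fixed fraction of the weight $J_n^2$ lies at $|n|\ge x/2$. The first term of (\ref{M}) is then at least $cx^{\alpha-1}$, and the steps leading to (\ref{wlow}) and (\ref{wup}) give
\begin{equation}
\frac1w\le C\Big[m^\star+\min\Big(\frac{m^\star}{(q\ell)^{1+\alpha}},\,R^2q^{2-\alpha}\Big)\Big],\qquad
\bar w\le C\Big[\frac{q^{\alpha-2}}{R^2}+\frac{\min(1,q\ell)}{m^\star}\Big].
\end{equation}

To estimate $\gamma(\ell)$ we split (\ref{gamma}) at $q=1/K\ell$, with $K=32$. The large wave numbers contribute at most $Cm^\star\varepsilon$. For the small ones we use $y^2/5\le1-J_0(y)\le y^2/4$, valid for $y\le1$. They contribute at most $\frac54K^{-2}\gamma(K\ell)$, which by (\ref{doubling}) is less than $\gamma(\ell)/2$. Hence $\gamma(\ell)\le Cm^\star\varepsilon$. The remaining steps are unchanged, and we find
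\begin{equation}
\frac{c}{m^\star L/\ell+R^2L^{\alpha-2}}\le\frac{\varepsilon_N(f)}{f(1-f)}\le
C\Big[\frac{L^{2-\alpha}}{R^2}+\frac{\ell}{m^\star L}\ln\frac L\ell\Big].
\end{equation}
Optimizing $L$ separately on each side gives
\begin{equation}
c\le\frac{N^{\beta}\varepsilon_N(f)}{f(1-f)}\le C(\ln N)^{\frac{2-\alpha}{3-\alpha}},\qquad
\beta=\frac{\alpha(4-\alpha)}{2(3-\alpha)} .
\label{alpha}
\end{equation}
For $\alpha>1$, however, the reduction to (\ref{Heff}) has no small parameter, and it presupposes that the uniform liquid at $\nu=\frac12$ is stable. We therefore claim (\ref{alpha}) only for the model.

It remains to discuss the approximations behind (\ref{Heff}) in the Coulomb case. We linearized in $b$ and in the displacement $a/B$ of the orbits, and both steps require $qa/B=b/B\ll1$. The Coulomb term of (\ref{Landau}) cannot exceed the total, so $|b_{\bf q}|/B\le2\sqrt{qw}\,|f_{\bf q}|\le CN^{-1/4}|f_{\bf q}|$. The cyclotron radii in the two kinds of domain differ by $O(1)$. This shifts $x$ by $O(q)$, which is small compared with the width $q\ell$ of the peaks of $w$.

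We also eliminated the inter-level modes statically. For harmonic modes this can only lower the energy, as one sees by completing the square, so the lower bound is not endangered. The trial state, on the other hand, is static apart from fluctuations at the walls. The interactions omitted at $q\sim1/\ell$ are weaker than $\Delta$ by $1/\ln N$ and affect only the cores of the walls.

The essential input is the functional (\ref{Landau}) with the masses (\ref{masses}). Like (\ref{SH}), it relies on the weak coupling behavior of the Coulomb liquid, which has been questioned at high orders of perturbation theory [19]. Our exponents are insensitive to its details. Since $S\ge0$, the energy $\varepsilon_N$ is monotonic and homogeneous in $w$. Multiplying $w(q)$ by any function which lies between two powers of $\ln N$ changes only the logarithms in (\ref{result}). We have not determined the exact power of the logarithm or the optimal domain pattern, and we have not recalculated the exponent $\eta$.

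In conclusion, we have found the scaling of the ground state energy at all filling fractions between high order principal states. For the Coulomb interaction it exceeds the linear interpolation by an amount of order $f(1-f)|\delta\nu|^{11/4}$. The cusps at $\nu=\frac N{2N\pm1}$ have strength $|\delta\nu|^{3/4}$, and the thermodynamic gaps scale as $|\delta\nu|^{7/4}$, in each case up to logarithms.

\begin{thebibliography}{99}
\bibitem{r1} J.~P.~Eisenstein, L.~N.~Pfeiffer, and K.~W.~West, Phys. Rev. B {\bf 50}, 1760 (1994).
\bibitem{r2} B.~I.~Halperin, Phys. Rev. Lett. {\bf 52}, 1583 (1984).
\bibitem{r3} J.~K.~Jain, Phys. Rev. Lett. {\bf 63}, 199 (1989).
\bibitem{r4} B.~I.~Halperin, P.~A.~Lee, and N.~Read, Phys. Rev. B {\bf 47}, 7312 (1993).
\bibitem{r5} D.~V.~Khveshchenko, arXiv:cond-mat/9401066.
\bibitem{r6} Y.~B.~Kim, P.~A.~Lee, X.-G.~Wen, and P.~C.~E.~Stamp, Phys. Rev. B {\bf 51}, 10779 (1995).
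\bibitem{r7} A.~Stern and B.~I.~Halperin, Phys. Rev. B {\bf 52}, 5890 (1995), arXiv:cond-mat/9502032.
\bibitem{r8} J.~H.~Condon, Phys. Rev. {\bf 145}, 526 (1966).
\bibitem{r9} O.~I.~Motrunich, Phys. Rev. B {\bf 73}, 155115 (2006).
\bibitem{r10} A.~A.~Koulakov, M.~M.~Fogler, and B.~I.~Shklovskii, Phys. Rev. Lett. {\bf 76}, 499 (1996); R.~Moessner and J.~T.~Chalker, Phys. Rev. B {\bf 54}, 5006 (1996).
\bibitem{r11} S.-Y.~Lee, V.~W.~Scarola, and J.~K.~Jain, Phys. Rev. B {\bf 66}, 085336 (2002); M.~O.~Goerbig, P.~Lederer, and C.~Morais Smith, Phys. Rev. Lett. {\bf 93}, 216802 (2004).
\bibitem{r12} S.~A.~Parameswaran, S.~A.~Kivelson, E.~H.~Rezayi, S.~H.~Simon, S.~L.~Sondhi, and B.~Z.~Spivak, Phys. Rev. B {\bf 85}, 241307(R) (2012).
\bibitem{r13} M.~Gattu and J.~K.~Jain, {\it Molecular anyons in the fractional quantum Hall effect}, arXiv:2505.22782.
\bibitem{r14} S.~H.~Simon and B.~I.~Halperin, Phys. Rev. B {\bf 48}, 17368 (1993); S.~Golkar, D.~X.~Nguyen, M.~M.~Roberts, and D.~T.~Son, Phys. Rev. Lett. {\bf 117}, 216403 (2016).
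\bibitem{r15} Y.~B.~Kim, P.~A.~Lee, and X.-G.~Wen, Phys. Rev. B {\bf 52}, 17275 (1995).
\bibitem{r16} H.~Westfahl, Jr., A.~H.~Castro Neto, and A.~O.~Caldeira, Phys. Rev. B {\bf 55}, R7347 (1997). See also {\it Bosonized theory of de Haas--van Alphen quantum oscillation in Fermi liquids}, arXiv:2506.20735.
\bibitem{r17} I.~L.~Aleiner and L.~I.~Glazman, Phys. Rev. B {\bf 52}, 11296 (1995).
\bibitem{r18} R.~Choksi, J. Nonlinear Sci. {\bf 11}, 223 (2001).
\bibitem{r19} W.~Ye, S.-S.~Lee, and L.~Zou, Phys. Rev. Lett. {\bf 128}, 106402 (2022), arXiv:2109.00004.
\end{thebibliography}
\end{document}
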